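# Which Near-Cliques Can Be Enumerated in $c$-Closed Graphs? A Complete Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph is $c$-closed if any two vertices with $c$ common neighbors are adjacent. Fox et al. proposed this condition as a model of social networks and showed that it makes maximal clique enumeration fixed-parameter tractable (FPT) in $c$. Behera et al. extended this to several kinds of near-cliques, with a separate argument for each.

We settle the enumeration problem for all hereditary graph classes. Every hereditary notion of near-clique whose large members have edge density at least $1/2$ can be enumerated in time $2^{O(c)}n^{O(1)}$, and the threshold $1/2$ is sharp. For an arbitrary hereditary class, four conditions on the minimal forbidden subgraphs determine whether enumeration is FPT, polynomial for each $c$ but not FPT, or not even quasi-polynomial. With finitely many forbidden subgraphs, this becomes a decidable dichotomy between FPT and exponential. All lower bounds are unconditional.

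## 1 Introduction

Communities in real networks are seldom perfect cliques. Applications therefore use relaxations, such as plexes, defective cliques, or complements of sparse graphs, and ask for all maximal vertex sets of the chosen kind. Many of these relaxations are *hereditary*: they survive the deletion of a vertex. In the worst case the output has exponential size, yet backtracking often succeeds on social networks.

Fox et al. [8] explained this for cliques through triadic closure. They call a graph *$c$-closed* if non-adjacent vertices have fewer than $c$ common neighbors, and they show that such a graph has at most $3^{(c-1)/3}n^2$ maximal cliques. Their bound also holds in the larger class of *weakly* $c$-closed graphs (Section 2). Behera et al. [3] proved FPT bounds for plexes and for subgraphs of bounded co-degeneracy and co-treewidth. They also found a natural relaxation with no such bound. This leaves the general question open. *For exactly which notions of community does triadic closure make enumeration efficient?*

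We answer it for every hereditary notion.

### 1.1 Main results

Throughout, $\Pi$ is a hereditary class that contains $K_1$ and is not the class of all graphs. An *obstruction* is a graph outside $\Pi$ whose proper induced subgraphs all lie in $\Pi$. A set $S\subseteq V(G)$ is a *$\Pi$-set* if $G[S]\in\Pi$. We write $\mu(G)$ for the number of inclusion-maximal $\Pi$-sets of $G$, and $\mu(n,c)$ for its maximum over $c$-closed graphs with at most $n$ vertices.

Algorithms may test membership in $\Pi$ at unit cost, and hidden constants may depend on $\Pi$. Two vertices are *twins* if they have the same closed neighborhood. A vertex is *simplicial* if its neighborhood is a clique.

**Definition 1.** $\Pi$ is a *near-clique class* if all its sufficiently large members have at least half of the possible edges.

**Theorem 2.** *Let $\Pi$ be a near-clique class.*

*(a) The maximal $\Pi$-sets of a $c$-closed graph can be enumerated in time $2^{O(c)}n^{O(1)}$.*

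*(b) A maximum-weight $\Pi$-set of a vertex-weighted weakly $c$-closed graph can be found in time $2^{O(c)}n^{O(1)}$.*

*(c) If the twin classes of the obstructions have bounded size, then (a) also holds for weakly $c$-closed graphs. Otherwise, no bound $f(c)n^{O(1)}$ holds for the number of maximal $\Pi$-sets of weakly $c$-closed graphs.*

The density threshold cannot be lowered, even by $o(1)$.

**Example 3.** Let $\Pi$ consist of the disjoint unions of at most two cliques. Its members have density at least $1/2-o(1)$. Join two cliques of size $m\ge3$ by a perfect matching. This graph is $3$-closed, and each of the $2^m$ ways to pick one end of every matching edge gives a maximal $\Pi$-set.

Below the threshold some classes remain tractable, for instance the graphs with independence number at most $k$. The following operation detects the obstacle in Example 3.

**Definition 4 (Split).** A *split system* of a graph $F$ is a family of disjoint nonempty cliques $X_1,\dots,X_r$, with union $X$, such that for each $i$ all vertices of $X_i$ have the same neighborhood $N_i$ in $F-X$, and $N_i$ is a possibly empty clique. Edges between different $X_i$ are unrestricted.

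The *$s$-split* is obtained from $F-X$ by adding $r$ disjoint cliques of size $s$, with no edges between them, and joining the $i$-th one to $N_i$. For $r=0$ it is $F$ itself. A *split* is an $s$-split for some $s\ge1$.

Consider four conditions on $\Pi$.

- **(C1)** Some edgeless graph is not in $\Pi$.
- **(C2)** Every split system of every obstruction has a split that is not in $\Pi$.
- **(C3)** For every $c$, only finitely many obstructions are $c$-closed.
- **(C4)** For some $\tau$, no obstruction has more than $\tau$ simplicial vertices that are mutual twins.

**Theorem 5 (Classification).** *Exactly one of the following holds.*

1. *(C1)–(C4) hold. Then the maximal $\Pi$-sets of a $c$-closed graph can be enumerated in time $f(c)\,n^{O(1)}$.*
2. *(C1)–(C3) hold and (C4) fails. Then they can be enumerated in polynomial time for each fixed $c$, but $\mu(n,c)$ has no bound $f(c)\,n^{O(1)}$.*
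3. *One of (C1)–(C3) fails. Then for some $c$, the function $\mu(n,c)$ has no bound $2^{(\log n)^{O(1)}}$. If (C1) or (C2) fails, then $\mu(n,c)=2^{\Omega(n)}$ for some $c$.*

All three cases occur. In case 1, let $k$ be the largest independence number in $\Pi$, and take $\tau$ minimal. The best possible exponent of $n$ then lies between $\max\{k,\tau-1\}$ and $O(k^2\tau)$.

**Corollary 6.** *Suppose that $\Pi$ is defined by finitely many forbidden induced subgraphs. Either the maximal $\Pi$-sets of $c$-closed graphs can be enumerated in time $2^{c^{O(1)}}n^{O(1)}$, or $\mu(n,c)=2^{\Omega(n)}$ for some $c$. Which alternative holds is decidable from the forbidden subgraphs.*

*Organization:* Section 2 contains the preliminaries, and Section 3 treats near-cliques. Section 4 gives the general algorithm. Sections 5 and 6 prove the lower bounds. Section 7 assembles the classification and gives further examples.

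### 1.2 Discussion of results

**Near-cliques.** Theorem 2(a) covers the complements of all hereditary classes that exclude a complete bipartite subgraph. These include plexes, bounded co-degeneracy, bounded co-treewidth, and bounded local co-treewidth. The price of generality is a larger exponent of $n$ than in the specialized bounds of [3, 10]. Heredity is needed, since the negative example in [3] has density tending to $1$.

**Backtracking.** The general algorithm encloses a solution in a few maximal cliques and a bounded set. It then either proves that the solution contains nearly all of this container, or branches and discards one clique. It needs two constants that depend on $\Pi$ and $c$. These are explicit when there are finitely many obstructions.

**Large obstructions.** The main difficulty is the necessity of (C3). An infinite list of obstructions can encode arbitrary global constraints, and we know nothing about an obstruction except that it is minimal. We show that a small value of $\mu$ forces $\Pi$ to be closed under certain local duplications. We use them to compress an obstruction on $M$ vertices into a forbidden configuration with $(\log M)^{O(1)}$ vertices and depth $\Omega(\log M)$. That depth produces too many maximal sets.

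**What remains.** When only (C3) fails, we do not determine how fast $\mu$ grows beyond quasi-polynomial. For weakly closed graphs, our classification covers only near-clique classes.

### 1.3 Further related work

**$c$-closed graphs.** Koana, Komusiewicz and Sommer [10] enumerate plexes, defective cliques and bicliques in weakly closed graphs. Bourla, Wang, Wei and Zhou [4] prove a polynomial-versus-exponential dichotomy for maximal induced blow-ups of a fixed graph. Simplicial twin classes govern their answer too. Their dichotomy concerns one fixed pattern and does not cover general hereditary classes.

**Maximal induced subgraphs.** Balas and Yu [2] and Alekseev [1] determine which hereditary *host* classes have polynomially many maximal independent sets. We fix the hosts and vary the property instead. Output-sensitive enumeration for hereditary properties is studied in [6, 7].

**Borrowed ideas.** Lemma 11 develops the use of several non-adjacent pairs from [3]. Lemma 12 follows the Ramsey-type argument of [9]. Taking disjoint copies of an obstruction goes back to Lewis and Yannakakis [11]. Lemma 18 uses an edge-labelling gadget in the style of Cai, Fürer and Immerman [5], and the last step of Section 6 is a fooling-set argument.

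## 2 Preliminaries and terminology

Graphs are finite and simple, $|F|$ is the number of vertices of $F$, and $\sqcup$ denotes disjoint union. Two disjoint sets are *complete* or *anticomplete* to each other if all or none of the edges between them are present.

A graph is *weakly $c$-closed* if its vertices can be ordered so that each vertex $v$ and each later non-neighbor of $v$ have fewer than $c$ common neighbors later than $v$. Such an order can be found greedily in polynomial time. Every $c$-closed graph is weakly $c$-closed, and both properties are hereditary.

**Theorem 7 (Fox et al. [8]).** *A weakly $c$-closed graph on $n$ vertices has at most $3^{(c-1)/3}n^2$ maximal cliques.*

Maximal cliques can be listed in polynomial time per clique [13]. Maximality of a $\Pi$-set can be checked with $n$ membership tests. It therefore suffices for our algorithms to list a family that contains all maximal $\Pi$-sets.

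**Lemma 8.** *(i) Let $\Pi$ be defined by forbidding a family $\mathcal F$ of induced subgraphs. If every split system of every member of $\mathcal F$ has a split outside $\Pi$, then so does every split system of every graph outside $\Pi$.*

*(ii) Assume (C4). If a split system has a split outside $\Pi$, then its $\tau$-split is outside $\Pi$.*

*Proof.* (i) A graph $F\notin\Pi$ contains some $F'\in\mathcal F$. Restrict the system to $F'$ and drop the empty sets. The $s$-split of $F'$ is an induced subgraph of the $s$-split of $F$.

(ii) The split contains an obstruction. The vertices that this obstruction takes from one new clique are simplicial twins, so there are at most $\tau$ of them. ∎

**Lemma 9.** *Let $F$ be an obstruction with a set $X$ of $\sigma$ mutual twins. Enlarge $X$ to $m\ge\sigma$ twins, obtaining $G$. Then $\mu(G)\ge\binom m{\sigma-1}$, and $G$ is weakly $|F|$-closed. If the vertices of $X$ are simplicial, then $G$ is $|F|$-closed.*

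*Proof.* The set $V(F)\setminus X$ together with any $\sigma-1$ of the twins is a maximal $\Pi$-set.

If a non-adjacent pair contains one of the twins, then its common neighbors lie in $V(F)\setminus X$. So any order with the twins first witnesses weak $|F|$-closure. A simplicial vertex is not a common neighbor of any non-adjacent pair, which gives the last claim. ∎

## 3 Near-cliques

In this section $\Pi$ is a near-clique class.

**Lemma 10.** *There is a $t$ such that no member of $\Pi$ has two anticomplete sets of size $t$. Moreover, (C4) holds.*

*Proof.* For large $m$, neither the edgeless graph on $m$ vertices nor $K_m\sqcup K_m$ is in $\Pi$. We take $t$ to be the Ramsey number $R(m,m)$.

Let $F$ be an obstruction with a set $X$ of more than $t$ simplicial twins. Then $N[X]$ is a clique, and $Z=V(F)\setminus N[X]$ is anticomplete to $X$. Deleting one vertex of $X$ leaves a member of $\Pi$, so $|Z|<t$.

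The graph $F$ is determined by $F[Z]$ and by the vector that counts the vertices of $N[X]$ with each possible neighborhood in $Z$. By Dickson's lemma, every infinite subset of $\mathbb N^d$ contains two coordinatewise comparable vectors. No obstruction contains another, so there are only finitely many such $F$. ∎

**FPT bound.** A *template* in $G$ is a pair of disjoint sets $(H,K)$, where $K$ is a clique partitioned into at most $4^t$ *blocks*, and each block consists of mutual twins of $G[H\cup K]$.

**Lemma 11.** *In a weakly $c$-closed graph one can list, in time $2^{O(c)}n^{O(1)}$, a family of templates such that every $\Pi$-set $S$ satisfies $H\subseteq S\subseteq H\cup K$ for one of them.*

*Proof.* Fix a weak closure order, and let $S_1=S$. As long as $i\le t$ and $S_i$ is not a clique, let $v_i$ be the first vertex of $S_i$ with a non-neighbor $u_i\in S_i$, and put $S_{i+1}=S_i\setminus\{v_i,u_i\}$. The vertices $v_1,v_2,\dots$ appear in increasing order, and $u_i$ is later than $v_i$. Let $M$ be the set of removed vertices, so $|M|\le2t$.

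We partition $S\setminus M$ into a clique $Q$ and a set $T$ that is complete to $Q$. If fewer than $t$ pairs were removed, take $Q=S\setminus M$ and $T=\emptyset$. Otherwise, let $Q$ and $T$ be the vertices of $S\setminus M$ before and after $v_t$, respectively. By the choice of $v_t$, each vertex of $Q$ is adjacent to all other vertices of $S\setminus M$.

Let $C$ be the union, over $i$, of the sets of common neighbors of $v_i$ and $u_i$ that are later than $v_i$. Then $|C|\le tc$. A vertex of $T\setminus C$ has a non-neighbor in each of the $t$ pairs, so it is anticomplete to one of their $2^t$ transversals. By Lemma 10, each transversal accounts for fewer than $t$ vertices. Hence $|T\setminus C|\le t2^t$, and there are $2^{tc}n^{O(1)}$ possibilities for $(M,T)$.

Put $H=M\cup T$, and choose a maximal clique $K^*\supseteq Q$ of $G$. Let $K$ consist of the vertices of $K^*\setminus H$ that are complete to $T$. Partition $K$ by neighborhood in $M$. This gives a template for $S$. By Theorem 7, we can try all choices within the stated time. ∎

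**Enumeration.** Within a template, whether $S$ is a $\Pi$-set depends only on how many vertices it takes from each block. The same is true of maximality in $G[H\cup K]$. There are at most $(n+1)^{4^t}$ such count vectors.

*Proof of Theorem 2.* For (b), try every template and every count vector, taking the heaviest vertices of each block.

For enumeration, find the count vectors that give maximal $\Pi$-sets of $G[H\cup K]$, and list all sets with these vectors. We bound the number of choices for $S\cap X$, where $X$ is a block.

Suppose that $x\in X\setminus S$. Then $S\cup\{x\}$ contains an obstruction $F$. This obstruction contains $x$ and all of $S\cap X$, since otherwise exchanging twins would give a copy of $F$ inside $S$. Thus $F$ has more than $|S\cap X|$ mutual twins.

If the twin classes of obstructions are bounded, this leaves $n^{O(1)}$ choices per block. If they are unbounded, Lemma 9 applies. This proves (c).

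For (a), let $G$ be $c$-closed. A block with $|X|<c$ has at most $2^c$ subsets. If $|X|\ge c$, then the vertices of $X$ are simplicial in $G[H\cup K]$, because two non-adjacent neighbors would have all of $X$ in common. They are then simplicial in $F$ as well, and (C4) leaves $n^{O(1)}$ choices. Multiplying over the at most $4^t$ blocks proves (a). ∎

**Applications to weak closure.** The condition in (c) holds whenever there are finitely many obstructions. It also holds in the following two cases. We work in the complement, where twins become non-adjacent vertices with equal neighborhoods.

- *Degeneracy at most $d$.* A minimal graph that is not $d$-degenerate has minimum degree at least $d+1$. With $d+2$ such twins, it would still contain $K_{d+1,d+1}$ after deleting one of them, contradicting minimality.
- *Proper minor-closed classes.* There are finitely many excluded minors [12]. In a vertex-minimal graph containing one of them, every vertex lies in a branch set. No branch set contains two such twins, since one could be deleted.

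So maximal co-planar subgraphs, for example, can be enumerated in FPT time in the weak closure.

## 4 Bounded independence number

Let $G$ be $c$-closed. A *$k$-frame* is a pair $(B,\mathcal K)$, where $\mathcal K$ is a set of at most $k$ maximal cliques of $G$, and $B\subseteq V(G)$ contains every vertex that lies in two of them. Its *container* is $W=B\cup\bigcup\mathcal K$. Its *cross graph* $\Gamma$ has vertex set $W$ and consists of the edges of $G[W]$ that lie inside no member of $\mathcal K$.

A vertex outside a maximal clique has a non-neighbor in it, and hence fewer than $c$ neighbors in it. Therefore
$$\text{every vertex of $W$ has at most $kc$ neighbors in $\Gamma$ outside $B$.}\tag{1}$$

**Lemma 12.** *If $G[S]$ has independence number at most $k$, then $S$ lies in the container of a $k$-frame with $|B|\le k^2c$. One can list frames that serve for all such $S$ in time $2^{O(kc)}n^{3k+O(1)}$.*

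*Proof.* Let $I$ be a maximum independent set of $G[S]$. Let $B$ consist of $I$ and all vertices of $G$ with at least two neighbors in $I$. Then $|B|\le k+\binom k2c\le k^2c$.

Every vertex of $S\setminus B$ has exactly one neighbor in $I$. For $v\in I$, the vertex $v$ and its neighbors in $S\setminus B$ form a clique. Otherwise we could replace $v$ by two of them and enlarge $I$. Extend this clique to a maximal clique $K_v$ of $G$. A vertex of $K_u\cap K_v$ with $u\ne v$ is adjacent to both $u$ and $v$, so it lies in $B$.

To list the frames, try all choices of $I$ and of the cliques $K_v$, using Theorem 7. ∎

**Theorem 13.** *Suppose that all members of $\Pi$ have independence number at most $k$. Suppose also that every $c$-closed obstruction has at most $R$ vertices, and that all its $s$-splits lie outside $\Pi$. Given $R$ and $s$, the maximal $\Pi$-sets of a $c$-closed graph can be enumerated in time*
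$$2^{\,s(kc+1)^{O(kR)}}\cdot n^{k^2s+3k+O(1)}.$$

*Proof.* Run the following procedure on each frame from Lemma 12. Here $B^+$ denotes the set of vertices at distance at most $R$ from $B$ in $\Gamma$.

> **Branch$(B,\mathcal K)$**
>
> 1. For every $A\subseteq B^+$, output $A\cup(W\setminus B^+)$.
> 2. For every $Z\subseteq W\setminus B^+$ with $|Z|\le ks$, and every $K\in\mathcal K$, call Branch$(B^+\cup N_\Gamma[Z],\ \mathcal K\setminus\{K\})$.

The recursion has depth at most $k$, and each call has $O(n^{ks})$ children. By (1), $|B^+|\le|B|(kc+1)^R$ and $|N_\Gamma[Z]|\le ks(kc+1)$. Thus $|B^+|\le s(kc+1)^{O(kR)}$ throughout, which gives the running time.

We show by induction on $|\mathcal K|$ that every maximal $\Pi$-set $S$ of $G$ with $S\subseteq W$ is output. Choose an inclusion-maximal set $Z\subseteq S\setminus B^+$ that is independent in $\Gamma$ and has at most $s$ vertices in each member of $\mathcal K$.

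*Case 1: $|Z\cap K|<s$ for some $K\in\mathcal K$.* Maximality of $Z$ gives $S\cap K\subseteq B^+\cup N_\Gamma[Z]$. So $S$ lies in the container of the recursive call for $Z$ and $K$.

*Case 2: $|Z\cap K|=s$ for all $K\in\mathcal K$.* We claim that $S'=S\cup(W\setminus B^+)$ is a $\Pi$-set. It then follows that $S=S'$, and step 1 outputs $S$.

Suppose that $G[S']$ contains an obstruction $F$. It is $c$-closed, so $|F|\le R$. Let $F_0$ be the union of the components of $\Gamma[V(F)]$ that meet $B$. All vertices of $F_0$ are within distance $R-1$ of $B$. Hence $F_0\subseteq S$, and $\Gamma$ has no edge between $F_0$ and $Z$.

For $K\in\mathcal K$, put $X_K=(V(F)\setminus F_0)\cap K$. These cliques partition $V(F)\setminus F_0$. A vertex of $X_K$ or of $Z\cap K$ lies in no other member of $\mathcal K$ and has no $\Gamma$-neighbor in $F_0$. Its $G$-neighborhood in $F_0$ is therefore exactly the clique $F_0\cap K$.

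So the nonempty sets $X_K$ form a split system of $F$. The set $F_0$ together with the corresponding sets $Z\cap K$ induces its $s$-split. This split is outside $\Pi$ but is contained in $S$, a contradiction. ∎

## 5 Exponential lower bounds

We describe our constructions through their cross graphs. A *sketch* is a graph in which every vertex has a *type*, a subset of $\{1,\dots,r\}$, and adjacent vertices have disjoint types. Its *completion* is obtained by also joining any two vertices whose types intersect. Completion commutes with taking induced subgraphs.

A sketch is *good* if its completion is in $\Pi$, and *bad* otherwise. A vertex set is good if it induces a good sketch. For a sketch, $\mu$ refers to its completion. A vertex is *shared* if its type has at least two elements. Copies of a vertex always inherit its type.

**Lemma 14.** *The completion of a sketch with maximum degree at most $\Delta$ and at most $b$ shared vertices is $(2\Delta+b+1)$-closed.*

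*Proof.* Let $u,v$ be non-adjacent in the completion, so their types are disjoint. A common neighbor is either adjacent to $u$ or $v$ in the sketch, or has a type that meets both of their types. In the second case it is shared. ∎

**Lemma 15.** *Let $A,Y_1,\dots,Y_m$ be disjoint vertex sets of a graph $G$, with $1\le|Y_j|\le h$. Suppose that $A\cup\{y_1,\dots,y_m\}$ is a $\Pi$-set for every choice of $y_j\in Y_j$. Then some $\Pi$-set contains $A$, meets every $Y_j$, and contains all but at most $h\ln\mu(G)$ of the sets $Y_j$.*

*Proof.* Some maximal $\Pi$-set contains at least a $1/\mu(G)$ fraction of these transversal sets. If it fails to contain $q$ of the sets $Y_j$, this fraction is at most $(1-1/h)^q\le e^{-q/h}$. ∎

**Theorem 16.** *If (C1) or (C2) fails, then $\mu(n,c)=2^{\Omega(n)}$ for some $c$.*

*Proof.* Suppose that (C1) fails, and take an obstruction $F$. Let $G$ be the disjoint union of $m$ copies $Y_1,\dots,Y_m$ of $F$. This graph is $|F|$-closed. Every transversal is independent and hence a $\Pi$-set, but no $\Pi$-set contains a whole $Y_j$. Lemma 15 gives $\mu(G)\ge e^{m/|F|}$.

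Suppose that (C2) fails for an obstruction $F$ and a system $X_1,\dots,X_r$, necessarily with $r\ge1$. Give each vertex of $X_i$ the type $\{i\}$, and give each $u\notin X$ the type $\{i:u\in N_i\}$. Keep only the edges between vertices of disjoint types. This is a sketch with completion $F$, and it has no edge between $X$ and $A=V(F)\setminus X$.

Replace $X$ by $m$ disjoint copies $Y_1,\dots,Y_m$, and let $G$ be the completion. By Lemma 14, $G$ is $(3|F|+1)$-closed. The set $A$ together with a transversal induces a subgraph of the $m$-split, so it is a $\Pi$-set. On the other hand, each $A\cup Y_j$ induces $F$. Again $\mu(G)\ge e^{m/|F|}$.

In both cases $G$ has $O(m)$ vertices. ∎

## 6 Large obstructions

**Theorem 17.** *Suppose that for every $c$ there is an $a$ such that $\ln\mu(n,c)\le(\ln n)^a$ for all $n\ge3$. Then (C3) holds.*

By Theorem 16, the hypothesis implies (C1) and (C2). Let $k$ be the largest independence number in $\Pi$. Suppose for a contradiction that infinitely many obstructions are $c$-closed, for some fixed $c$. Let $F$ be one of them, with $M$ vertices, where $M$ is sufficiently large. In this section, hidden constants depend on $\Pi$ and $c$ but not on $M$.

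**Setup.** The independence number of $F$ is at most $k+1$. By Lemma 12, $V(F)$ is the container of a frame $(B,\{K_1,\dots,K_r\})$ of $F$, with $r\le k+1$ and $|B|\le b:=(k+1)^2c$.

Give each vertex $u$ the type $\{i:u\in K_i\}$. The cross graph $\Gamma$ is then a sketch with completion $F$. It is bad, and $\Gamma-v$ is good for every $v$. By (1), its maximum degree is at most $\Delta:=b+(k+1)c$.

Every sketch whose maximal good sets we count will have maximum degree at most $4^{\Delta+1}\Delta$ and at most $2^{2\Delta+1}b$ shared vertices. By Lemma 14 and the hypothesis, there is a constant $a\ge1$ such that
$$\ln\mu\le(\ln n)^a\quad\text{for each such sketch with at most $n$ vertices, where $n\ge3$.}\tag{2}$$
Put $g=\lceil(2\ln M)^a\rceil$. Then $\ln\mu\le g$ for such sketches with at most $M^2$ vertices. Call a sketch *moderate* if it has maximum degree at most $2\Delta$, at most $b$ shared vertices, and at most $M^{3/2}$ vertices.

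An index $i$ is *large* if $|K_i|\ge g^3$. A vertex of a sketch is *ordinary* if its type is $\{i\}$ for a large $i$. Let $U_0$ be the union of $B$ and all cliques $K_i$ for which $i$ is not large. Then $|U_0|=O(g^3)$, and all vertices of $\Gamma$ outside $U_0$ are ordinary. Put
$$D=\left\lfloor\frac{\ln M}{2\ln(\Delta+1)}\right\rfloor .$$
At most $|U_0|\sqrt M<M$ vertices are within distance $D$ of $U_0$ in $\Gamma$. Fix a vertex $v$ at greater, possibly infinite, distance.

### 6.1 Two closure properties

For $U\subseteq V(\Sigma)$, the *doubling of $\Sigma$ along $U$* consists of two copies of the sketch $\Sigma$ with corresponding vertices of $U$ identified.

**Lemma 18.** *Every good moderate sketch $\Sigma$ has a set $J$ of $O(g)$ vertices such that the doubling of $\Sigma$ along any $U\supseteq J$ is good.*

*Proof.* For a vertex $u$, let $\partial u$ consist of $u$ and the edges at $u$. Define a sketch $\Sigma^*$ whose vertices are the copies $(u,\lambda)$ of $u$, for all maps $\lambda:\partial u\to\{0,1\}$. Join $(u,\lambda)$ to $(u',\lambda')$ if $uu'$ is an edge of $\Sigma$ and $\lambda(uu')=\lambda'(uu')$. Each vertex has at most $2^{2\Delta+1}$ copies, so $\ln\mu(\Sigma^*)\le g$.

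Each map $p:V(\Sigma)\cup E(\Sigma)\to\{0,1\}$ selects an induced copy $\Sigma_p=\{(u,p|_{\partial u}):u\in V(\Sigma)\}$ of $\Sigma$, which is good. Some maximal good set $S$ therefore contains $\Sigma_p$ with probability at least $e^{-g}$ when $p$ is uniformly random.

Let $J$ be the set of vertices with a copy outside $S$. It contains an independent set of size at least $|J|/(2\Delta+1)$. The sets $\partial u$ are pairwise disjoint on this independent set, so
$$e^{-g}\le\bigl(1-2^{-2\Delta-1}\bigr)^{|J|/(2\Delta+1)}.$$
Thus $|J|=O(g)$.

Fix $p$ with $\Sigma_p\subseteq S$, and let $U\supseteq J$. For $u\notin U$, let $\lambda_u$ agree with $p$ on the edges from $u$ to $U$, and differ from $p$ on the rest of $\partial u$. All vertices $(u,\lambda_u)$ lie in $S$. Together with $\Sigma_p$, they induce the doubling along $U$. ∎

Call $\Sigma$ *absorbing* if $\Sigma\sqcup\Sigma'$ is good for every sketch $\Sigma'$ whose vertices are all ordinary. Induced subsketches of an absorbing sketch are absorbing. Write $\Sigma+j$ for $\Sigma$ with $j$ new isolated vertices of type $\{i\}$ for each large $i$.

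**Lemma 19.** *If $\Sigma$ is moderate and $\Sigma+g^2$ is good, then $\Sigma+j$ is absorbing for every $j$.*

*Proof.* Suppose that $\Sigma+j$ is good, with $j\ge g^2$. In $\Sigma+2j$, group the new vertices into pairs of equal type. Apply Lemma 15 to these pairs, with $A=V(\Sigma)$. By (2), some good set contains $A$, meets every pair, and contains all but at most
$$2\bigl(\ln(M^{3/2}+2rj)\bigr)^a<j$$
of the pairs. The inequality holds for all $j\ge g^2$ once $M$ is large. So this set contains at least $j+1$ new vertices of each large type, and $\Sigma+(j+1)$ is good. By induction, $\Sigma+j$ is good for all $j$.

Now let all vertices of $\Sigma'$ be ordinary. In the completion of $\Sigma\sqcup\Sigma'$, the type classes of $\Sigma'$ form a split system. Indeed, the class of type $\{i\}$ is adjacent in $\Sigma$ exactly to the vertices whose type contains $i$, and these form a clique.

The $s$-split is an induced subgraph of the completion of $\Sigma+s$, so every split is in $\Pi$. By (C2) and Lemma 8(i), $\Sigma\sqcup\Sigma'$ is good. Thus $\Sigma$ is absorbing, and hence so is $\Sigma+j$. ∎

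### 6.2 Compressing the obstruction

**Lemma 20.** *There are a bad moderate sketch $Y$ with $g^{O(1)}$ vertices, a vertex $v$ of $Y$, and a level function $d:V(Y)\to\{0,\dots,D\}$ such that:*

- *$Y-v$ is absorbing, and $d(v)=D$;*
- *the levels of adjacent vertices differ by at most $1$;*
- *all vertices of positive level are ordinary.*

*Proof.* **Padding.** Apply Lemma 18 to $\Gamma-v$, and double along the resulting set $J$. For each large $i$, the second copy has at least $g^3-O(g)$ vertices of type $\{i\}$ with no neighbor in the first copy. Since degrees are bounded, we can greedily select $g^2$ of each large type, all pairwise non-adjacent. Hence $(\Gamma-v)+g^2$ is good.

Put $\Lambda=\Gamma+g^2$, and let $P$ be the set of added vertices. Then $\Lambda$ is bad and $\Lambda-v$ is good.

**Repeated doubling.** Let $\ell=\lceil\log_2(2g)\rceil$ and $\Lambda_0=\Lambda$. We construct sets $U_1\subseteq\dots\subseteq U_\ell\subseteq V(\Lambda)$ and moderate sketches $\Lambda_1,\dots,\Lambda_\ell$. In each $\Lambda_j$ the vertex $v$ has a single copy, and $\Lambda_j-v$ is good. Let $\pi$ send every copy of a vertex to its original in $\Lambda$.

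At step $j$, let $J_j$ be the set given by Lemma 18 for $\Lambda_{j-1}-v$. Put
$$U_j=N_\Lambda[U_{j-1}]\cup P\cup\{v\}\cup\pi(J_j).$$
Let $\Lambda_j$ be the doubling of $\Lambda_{j-1}$ along $\pi^{-1}(U_j)$. Lemma 18 shows that $\Lambda_j-v$ is good.

We check that $\Lambda_j$ is moderate. It has $O(gM)$ vertices, and the shared vertices are never duplicated. The degree of a vertex grows at step $j$ only if the vertex lies over $U_j$ and has a neighbor that does not. In that case its degree at most doubles. It never grows again, since $N_\Lambda[U_j]\subseteq U_{j+1}$. Thus all degrees stay at most $2\Delta$. We also have
$$|U_\ell|\le(\Delta+1)^\ell\cdot O(g^3)=g^{O(1)}.$$

By induction, $\Lambda_\ell$ has the following description. Its vertices are the pairs $(u,w)$, where $w$ is a binary word whose length is the number of $j\in\{1,\dots,\ell\}$ with $u\notin U_j$. Two pairs $(u,w)$ and $(u',w')$ are adjacent exactly when $uu'\in E(\Lambda)$ and one word is a prefix of the other.

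Call $\pi^{-1}(U_\ell)$ the *core*. The other vertices form $2^\ell$ pairwise anticomplete *leaves*, one for each word $w$ of length $\ell$. Any leaf together with the core contains an induced copy of $\Lambda$, obtained by using only prefixes of $w$.

**Truncation.** Let $Y$ be the subsketch of $\Lambda_\ell$ induced by $\pi^{-1}(N_\Lambda[U_\ell])$. It has $g^{O(1)}$ vertices. The sketch $Y-v$ is good and contains $P$ as isolated vertices, so it is absorbing by Lemma 19. Define
$$d(y)=\min\{D,\ \operatorname{dist}_\Lambda(\pi(y),U_0)\}.$$
This function has the stated properties.

It remains to show that $Y$ is bad. If it were good, it would be absorbing by Lemma 19. Consider, in each leaf, the vertices whose originals are at distance exactly $1$ from $U_\ell$, and those whose originals are at distance exactly $2$. Delete one of these two sets from each leaf.

What remains is the disjoint union of a subsketch of $Y$ and a sketch of ordinary vertices, so it is good. For two different choices, the union of the remaining sets contains the core and a whole leaf, so it is bad. The $2^{2^\ell}$ choices therefore extend to distinct maximal good sets. This gives $\mu(\Lambda_\ell)\ge4^g>e^g$, contradicting (2). ∎

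### 6.3 Depth gives many maximal sets

*Proof of Theorem 17.* Take $Y$ from Lemma 20. Define a sketch $Y^*$ with four copies $(y,\alpha,\beta)$ of each vertex $y$, where $\alpha,\beta\in\{0,1\}$. For each edge $yy'$ of $Y$, add the following edges, for all bits $\alpha,\beta,\gamma$:

- if $d(y')=d(y)$, join $(y,\alpha,\beta)$ to $(y',\alpha,\beta)$;
- if $d(y')=d(y)+1$, join $(y,\alpha,\beta)$ to $(y',\beta,\gamma)$.

Each bit string $p=(p_0,\dots,p_{D+1})$ selects an induced copy
$$Y_p=\{(y,\,p_{d(y)},\,p_{d(y)+1}):y\in V(Y)\}$$
of $Y$. If $\bar p$ is the bitwise complement of $p$, then $Y_p$ and $Y_{\bar p}$ are disjoint and anticomplete.

Let $S_p$ consist of $Y_p$ without its copy of $v$, together with the vertices of $Y_{\bar p}$ of positive level. Since $Y-v$ is absorbing, $S_p$ is good.

Suppose that $p_j\ne q_j$ for some $1\le j\le D$. Consider the string
$$w=(p_0,\dots,p_j,\bar q_{j+1},\dots,\bar q_{D+1}),$$
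and note that $w_j=p_j=\bar q_j$. The vertices of $Y_w$ of level less than $j$ lie in $Y_p$, and none of them is a copy of $v$. So they lie in $S_p$. The vertices of $Y_w$ of level at least $j$ lie in $Y_{\bar q}$ and have positive level. So they lie in $S_q$. Thus $S_p\cup S_q$ contains $Y_w$ and is bad.

It follows that $\mu(Y^*)\ge2^D$. But $Y^*$ has only $g^{O(1)}$ vertices, so (2) gives
$$D\ln2\le\bigl(O(\ln g)\bigr)^a=O\bigl((\ln\ln M)^a\bigr).$$
Since $D=\Omega(\ln M)$, this is impossible for large $M$. ∎

## 7 The classification

*Proof of Theorem 5.* Case 3 follows from Theorems 16 and 17.

Assume (C1)–(C3), and fix $c$. The $c$-closed obstructions have only finitely many split systems in total. If an $s$-split is outside $\Pi$, then so are all larger splits of the same system. So constants $R=R(c)$ and $s=s(c)$ as in Theorem 13 exist, and enumeration takes polynomial time for this $c$.

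If (C4) holds, Lemma 8(ii) lets us take $s=\tau$ for every $c$. The exponent of $n$ is then $O(k^2\tau)$. If (C4) fails, Lemma 9 shows that no exponent works for all $c$. ∎

In case 1, the lower bound $\tau-1$ on the exponent comes from Lemma 9. The lower bound $k$ comes from the edgeless graph, which has $\binom nk$ maximal $\Pi$-sets.

*Proof of Corollary 6.* Let $R$ be the largest order of a forbidden subgraph. Then (C3) holds, and (C4) holds with $\tau=R$. Condition (C1) says that some forbidden subgraph is edgeless. By Lemma 8, condition (C2) can be tested on the finitely many $R$-splits of the forbidden subgraphs. If both conditions hold, apply Theorem 13 with $s=R$. Otherwise apply Theorem 16. ∎

For example, the class of $H$-free graphs is in case 1 exactly when $H$ is edgeless. Indeed, (C1) requires this, and every split of an edgeless graph contains that graph.

We end by showing that case 2 occurs and that (C3) is not redundant.

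**Example 21.** Let $\Pi_0$ be the class of graphs that can be covered by three cliques. For $j\ge2$, let $H_j$ be the complement of the cycle $C_{2j+1}$. Let $\Pi$ consist of $\Pi_0$ and the graphs $H_j\sqcup K_i$ with $1\le i\le j$. This class is hereditary, because deleting a vertex of $H_j$ leads into $\Pi_0$.

Non-adjacent vertices of $H_j$ have $2j-3$ common neighbors. So the $c$-closed members of $\Pi\setminus\Pi_0$ have $O(c)$ vertices. A maximal $\Pi$-set that induces a member of $\Pi_0$ is a union of at most three maximal cliques. Thus $\mu(n,c)$ is polynomial for every $c$. The obstructions $H_j\sqcup K_{j+1}$ violate (C4), so $\Pi$ is in case 2.

**Example 22.** For $j\ge5$, form $F_j$ from two cliques $Q_1,Q_2$ of size $j$. Add edges between them that form one cycle through all $2j$ vertices, and attach a pendant vertex $z$ to some $w\in Q_1$. Let $\Pi$ forbid $4K_1$, $3K_2$ and all $F_j$.

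No $F_j$ contains another of these graphs, and each is $7$-closed by Lemma 14. So (C1) holds and (C3) fails. We verify (C2) using Lemma 8(i).

If a system has no edges between different $X_i$, its large splits contain the original graph. This handles $4K_1$. Splitting an edge of $3K_2$ creates an independent set of size $4$. Any system with $r\ge3$ has a split containing $3K_2$. It remains to show that $F_j$ has no system with $r=2$.

Suppose that it has one, and let $x\in X_1\cap Q_1$. Let $y,y'$ be the neighbors of $x$ on the cycle. The cliques $X_1\cup N_1$ and $X_2$ cover $N[x]$. One of them has at least three vertices in $Q_1$ and therefore lies inside $Q_1$. The other contains $y$ and $y'$. Neither contains $z$, so $x\ne w$.

The clique inside $Q_1$ cannot be $X_2$. If it were, then $N_2\subseteq Q_1$, so the at least three cycle neighbors of $X_2$ would all lie in $X_1$ and be adjacent to $x$. Hence $y,y'\in X_2$.

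The same argument applies with the roles of $X_1,X_2$ or of $Q_1,Q_2$ exchanged. So $X\cap(Q_1\cup Q_2)$ is closed under taking cycle neighbors and avoids $w$. It is therefore empty, which contradicts $r=2$.
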